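# Bias attenuation by an arbitrarily mismeasured confounder

Claude

*Autonomous unpublished manuscript*

## Abstract

Adjusting for a mismeasured confounder is known to reduce bias when the confounder acts monotonically and the measurement error has a special form, such as a monotone likelihood ratio. For other errors it can increase bias. We show that the restriction on the error law can be removed by changing how one adjusts. Within each treatment arm, sort the fitted outcomes and the propensity scores separately, and apply inverse probability weighting to the sorted lists. For every nondifferential proxy, of any dimension, the resulting estimand never overshoots the true effect and is at least as close to it as both the unadjusted and the usual adjusted estimand. Adding proxies never makes it worse. It requires the direction of confounding, which the data supply whenever the proxy is stochastically increasing in the confounder. It is the sharp bound on the effect under the weaker assumption that the proxy is no more predictive than the confounder. We also prove attenuation for a class of differential errors and for linear functionals with a monotone Riesz representer, answering two questions of Zhang and Lee (2024).

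## 1 Introduction

A confounder is often available only through a noisy record of it, and epidemiologists have long held that adjusting for the record removes part of the bias (Greenland, 1980). This has been proved one class of errors at a time. Ogburn and VanderWeele (2012) and Peña (2020) treat binary confounders, Ogburn and VanderWeele (2013) and Peña et al. (2021) treat ordinal and other discrete ones, and Gabriel et al. (2022) treat dichotomization. The closest work to ours is Zhang and Lee (2024). They assume that the confounder has monotone effects on treatment and outcome, and prove attenuation under regression dependence or likelihood ratio dependence between the confounder and its proxy.

These conditions involve a variable that nobody observes. The likelihood ratio condition excludes heavy-tailed noise and randomized response on three or more levels, and neither condition applies to an unordered proxy such as a clinical note. Nor can they simply be dropped, because ordinary adjustment may then increase the bias (Example 1).

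In this paper we ask whether an arbitrary proxy can be used, in some other way, to reduce bias. It can. A proxy may scramble the order of the subjects, but it cannot make the fitted outcomes or the inverse probability weights more dispersed than their true counterparts. Monotonicity tells us how the true quantities are paired. Pairing the observable ones in the same way gives the *rearranged* estimand, which attenuates bias for every nondifferential proxy and is never more biased than ordinary adjustment (Theorem 1). It is sharp in a model that also allows differential error (Theorem 2). Under nondifferential error, we determine exactly which weights can never overcorrect (Theorem 4). Zhang and Lee close by asking about differential error and about general linear functionals, and Theorems 3 and 5 answer these questions. We also treat several confounders and give a finite-sample confidence bound.

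Our work is also related to proximal causal inference, which identifies or bounds effects using completeness conditions or bridge functions (Miao et al., 2018; Ghassami et al., 2023). We need neither. The rearrangement inequalities that we use are classical (Hardy et al., 1952; Fan and Lorentz, 1954). Related tools have been used to improve estimates of monotone functions (Chernozhukov et al., 2009) and to combine unlinked data sets (D'Haultfœuille et al., 2025). We are not aware of an earlier use of them to adjust for a proxy.

## 2 Background and Notation

Let $A$ be a binary treatment, $Y$ an outcome, and $Y(0),Y(1)$ square-integrable potential outcomes. The confounder $U$ is real-valued and unobserved. Its proxy $C$ takes values in any standard Borel space. Measured covariates are suppressed until Section 6.1.

Write $p_a=P(A=a)$, and let $P_a$ and $E_a$ denote probability and expectation given $A=a$. Define

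$$
\pi(u)=P(A=1\mid U=u),\quad m_a(u)=E_a(Y\mid U=u),\quad e=P(A=1\mid C),\quad M_a=E_a(Y\mid C).
$$

Put $w_1(x)=p_1/x$ and $w_0(x)=p_0/(1-x)$. The true, unadjusted and adjusted means are

$$
\mu_a=E\{Y(a)\},\qquad \mu_a^{\rm unadj}=E_a(Y),\qquad \mu_a^{\rm adj}=E(M_a)=E_a\{M_a\,w_a(e)\}.
$$

Let $Q_V$ be the left-continuous quantile function of a random variable $V$, and $Q^a_V$ its quantile function under $P_a$. The **rearranged mean** is

$$
\mu_a^{\rm re}=\int_0^1 Q^a_{M_a}(t)\;w_a\{Q^a_e(t)\}\,dt. \tag{1}
$$

This is the adjusted mean computed after sorting $M_a$ and $e$ separately within arm $a$. It depends only on the law of $(C,A,Y)$.

An effect measure is $\tau=h\{g(\mu_1)-g(\mu_0)\}$ with $g$ and $h$ non-decreasing, which covers differences, ratios and odds ratios. We define $\tau^{\rm unadj}$, $\tau^{\rm adj}$ and $\tau^{\rm re}$ likewise.

## 3 Predictive strength of the mismeasured and unmeasured confounder

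### 3.1 Assumptions

Our first three assumptions are those of Zhang and Lee (2024).

**Assumption 1** (Causal assumptions). $Y=Y(A)$ and $\{Y(0),Y(1)\}\perp\!\!\!\perp A\mid U$. For some $\epsilon>0$, $\epsilon\le\pi\le1-\epsilon$.

**Assumption 2** (Monotonicity). The functions $\pi$, $m_0$ and $m_1$ are non-decreasing.

**Assumption 3** (Nondifferential mismeasurement). $C\perp\!\!\!\perp(A,Y)\mid U$.

Assumption 1 gives $\mu_a=E_a[m_a(U)\,w_a\{\pi(U)\}]$. We impose no positive dependence between $C$ and $U$. In fact we need only a consequence of Assumption 3, which is stated in terms of the convex order.

**Definition 1** (Shaked and Shanthikumar, 2007, Section 3.A). Write $V\preceq V'$ if $E\phi(V)\le E\phi(V')$ for every convex $\phi$. Equivalently, $EV=EV'$ and $E(V-k)_+\le E(V'-k)_+$ for every real $k$.

**Assumption 4** (The proxy is no more predictive than the confounder). Under $P$, $e\preceq\pi(U)$. Under $P_a$, $M_a\preceq m_a(U)$, for $a=0,1$.

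Informally, $C$ predicts the treatment, and the outcome within each arm, no better than $U$ does, whether judged by squared error or by any other Bregman loss. This allows the error to depend on $A$ and $Y$.

**Proposition 1.** *Assumption 3 implies Assumption 4.*

The ordering of the propensity scores passes to the weights.

**Lemma 1.** *Suppose $E(A\mid T)=T$, $E(A\mid T')=T'$, $T\preceq T'$ and $\epsilon\le T'\le1-\epsilon$. Then $\epsilon\le T\le1-\epsilon$, $E_aw_a(T)=1$, and $w_a(T)\preceq w_a(T')$ under $P_a$.*

Proofs not given in the text are in the appendices.

## 4 Main Result

For square-integrable $V$ and $Z$, let

$$
\langle V,Z\rangle=\int_0^1Q_V(t)Q_Z(t)\,dt,
$$

with a subscript $a$ when the quantiles are taken under $P_a$. Call $V$ and $Z$ *comonotone* if $(V,Z)$ has the law of $(Q_V(\xi),Q_Z(\xi))$ for a uniform $\xi$. Two non-decreasing functions of one real variable are comonotone. The following facts are classical, and we include a proof in Appendix B.

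**Lemma 2** (Hardy et al., 1952; Fan and Lorentz, 1954).

1. *$E(VZ)\le\langle V,Z\rangle$, with equality if and only if $V$ and $Z$ are comonotone.*
2. *$E(V)E(Z)\le\langle V,Z\rangle$, with equality if and only if $V$ or $Z$ is constant.*
3. *If $V\preceq V'$ and $Z\preceq Z'$, then $\langle V,Z\rangle\le\langle V',Z'\rangle$.*

To treat both arms at once, put $\sigma_0=1$ and $\sigma_1=-1$. Then $\sigma_aw_a$ is strictly increasing, so (1) reads

$$
\sigma_a\mu_a^{\rm re}=\langle M_a,\sigma_aw_a(e)\rangle_a. \tag{2}
$$

**Lemma 3.** *Let Assumptions 1 and 2 hold. Suppose $E(A\mid T)=T$, $T\preceq\pi(U)$ under $P$, and $S\preceq m_a(U)$ under $P_a$. Then*

$$
\sigma_a\mu_a^{\rm unadj}\le\langle S,\sigma_aw_a(T)\rangle_a\le\sigma_a\mu_a.
$$

*Proof.* Since $E_aS=E_aY$ and $E_aw_a(T)=1$, the first inequality is Lemma 2(2). The convex order is preserved by a change of sign, so Lemmas 1 and 2(3) give

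$$
\langle S,\sigma_aw_a(T)\rangle_a\le\langle m_a(U),\sigma_aw_a\{\pi(U)\}\rangle_a.
$$

Both arguments on the right are non-decreasing in $U$. By Lemma 2(1), the right side is the $P_a$-expectation of their product, which is $\sigma_a\mu_a$. ∎

**Theorem 1** (Attenuation by any proxy). *Let Assumptions 1 and 2 hold, together with Assumption 3 or Assumption 4.*

*(i) We have*

$$
\mu_1\le\mu_1^{\rm re}\le\min(\mu_1^{\rm unadj},\mu_1^{\rm adj}),\qquad
\mu_0\ge\mu_0^{\rm re}\ge\max(\mu_0^{\rm unadj},\mu_0^{\rm adj}).
$$

*Hence, on every effect scale,*

$$
\tau\le\tau^{\rm re}\le\min(\tau^{\rm unadj},\tau^{\rm adj}).
$$

*(ii) The rearranged mean is strictly less biased than $\mu_a^{\rm unadj}$ unless $e$ or $M_a$ is constant. It is strictly less biased than $\mu_a^{\rm adj}$ unless $e$ and $M_a$ are comonotone under $P_a$, in which case the two coincide.*

*(iii) If another proxy $C'$ satisfies $C'\perp\!\!\!\perp(A,Y)\mid C$, then $\tau\le\tau^{\rm re}(C)\le\tau^{\rm re}(C')\le\tau^{\rm adj}(C')$.*

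*Proof.* By Proposition 1, Assumption 4 holds in either case. Lemma 3 with $S=M_a$ and $T=e$ places $\mu_a^{\rm re}$ between $\mu_a^{\rm unadj}$ and $\mu_a$. Applying Lemma 2(1) to (2) gives $\sigma_a\mu_a^{\rm adj}\le\sigma_a\mu_a^{\rm re}$. This proves (i), and the equality cases of Lemma 2 prove (ii).

For (iii), the scores of $C'$ are $e'=E(e\mid C')$ and $M_a'=E_a(M_a\mid C')$. Jensen's inequality gives $e'\preceq e$ under $P$ and $M_a'\preceq M_a$ under $P_a$. Lemmas 1 and 2 then give $\sigma_a\mu_a^{\rm adj}(C')\le\sigma_a\mu_a^{\rm re}(C')\le\sigma_a\mu_a^{\rm re}(C)$. ∎

Part (iii) removes the need to choose among proxies at the population level. Rearranged adjustment for all of them does at least as well as ordinary adjustment for any subset, summary or coarsening.

The next theorem shows that the bound cannot be improved under Assumption 4.

**Theorem 2** (Sharpness). *Every law of $(C,A,Y)$ with $EY^2<\infty$ and $\epsilon\le e\le1-\epsilon$ arises from a population that satisfies Assumptions 1, 2 and 4 and in which $\mu_0=\mu_0^{\rm re}$ and $\mu_1=\mu_1^{\rm re}$.*

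Thus, among all functions of the observed law that never fall below $\tau$ in this model, $\tau^{\rm re}$ has the smallest bias in every population.

*Remark.* Under Assumption 3, the same optimality holds among estimands that depend only on the law of $e$ and the laws of $M_a$ under $P_a$. Indeed, in the population constructed for Theorem 2, replacing $C$ by the error-free proxy $U$ leaves these three laws unchanged. Section 5.3 examines what the joint law adds.

*Remark.* The results cover the effect on the treated. Let $\nu=E\{Y(0)\mid A=1\}$, and let

$$
r=\frac{p_0\,e}{p_1(1-e)}
$$

be the density ratio of $C$ between the arms. We have $\mu_0=p_0E_0Y+p_1\nu$ and $w_0(e)=p_0+p_1r$. Theorem 1 therefore gives

$$
\max\{E_0(Y),E_0(rY)\}\le\nu^{\rm re}\le\nu,\qquad\text{where }\nu^{\rm re}=\langle M_0,r\rangle_0. \tag{3}
$$

Some later results are stated for $\nu$. Their counterparts for $E\{Y(1)\mid A=0\}$ follow on replacing $(U,A,Y)$ by $(-U,1-A,1-Y)$.

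**Example 1** (Randomized response). Let $U$ take the values $1,2,3$ with probabilities $0.05,0.90,0.05$. Let $\pi=(0.1,0.5,0.5)$ and $Y(0)=Y(1)=1(U=3)$. The proxy reports the correct level with probability $0.8$ and each other level with probability $0.1$. The risks, in percent, are as follows.

| | Treatment | Control | Difference |
|---|---|---|---|
| True | 5.00 | 5.00 | 0.00 |
| Unadjusted | 5.21 | 4.81 | 0.40 |
| Adjusted | 5.28 | 4.79 | 0.49 |
| Rearranged | 5.05 | 4.95 | 0.10 |

Ordinary adjustment increases the bias by 23%, while rearranged adjustment removes about three quarters of it.

## 5 Examining Assumptions 2, 3 and 4

### 5.1 The direction of confounding

If $\pi$ and $m_a$ are both non-increasing, replacing $U$ by $-U$ shows that (1) applies unchanged. If they are monotone in opposite directions, we apply the result to $-Y$, which replaces $Q^a_{M_a}(t)$ in (1) by $Q^a_{M_a}(1-t)$. So rearranged adjustment needs to know whether the two directions agree. Under a mild condition, the data determine this whenever it matters.

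**Proposition 2.** *Let Assumptions 1 and 3 hold, with $\pi$ and $m_a$ monotone in unknown directions. Suppose that $C$ is real and $P(C>c\mid U=u)$ is non-decreasing in $u$ for every $c$. Put*

$$
\kappa_a=\operatorname{cov}(A,\arctan C)\,\operatorname{cov}(Y,\arctan C\mid A=a).
$$

*The directions agree if $\kappa_a>0$ and are opposite if $\kappa_a<0$. If $\kappa_a=0$, both versions of (1) equal $\mu_a^{\rm unadj}$.*

The condition holds for $C=U+\varepsilon$ with independent noise of any law. Zhang and Lee (2024, Section 5) single it out as natural, but their theorem does not cover it. Example 1 satisfies it, so it is not enough for ordinary adjustment.

### 5.2 Differential error

Some restriction on differential error is unavoidable. Without one, any observed law is compatible with a constant $U$, for which the unadjusted estimand is correct. We give a condition on the error mechanism that restricts its direction and leaves its size free.

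**Assumption 5** (Masking error). $C$ is real, and for every $c$,

$$
\operatorname{cov}\{A,1(C>c)\mid U\}\le0,\qquad \operatorname{cov}\{Y,1(C>c)\mid U,A\}\le0.
$$

For example, among people who smoke equally, those who are treated or ill may admit to less smoking. Nondifferential error satisfies both conditions with equality.

Let $\bar e$ be the $L^2(P)$ projection of $A$ onto the non-decreasing functions of $C$. Let $\bar M_a$ be the corresponding $L^2(P_a)$ projection of $Y$. These are isotonic regressions, and they are already sorted. Put $\mu_a^{\rm iso}=E_a\{\bar M_a\,w_a(\bar e)\}$.

**Theorem 3.** *(i) Under Assumptions 1, 2 and 5,*

$$
\mu_1\le\mu_1^{\rm iso}\le\mu_1^{\rm unadj},\qquad \mu_0\ge\mu_0^{\rm iso}\ge\mu_0^{\rm unadj}. \tag{4}
$$

*If the observable functions $e$, $M_0$ and $M_1$ are non-decreasing in $C$, then Assumption 4 holds and $\mu_a^{\rm adj}=\mu_a^{\rm iso}=\mu_a^{\rm re}$. In that case ordinary adjustment also attenuates.*

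*(ii) Fix error laws $K_0(\cdot\mid u)$ and $K_1(\cdot\mid u)$ on the real line, for $u$ in a set with at least two points. Suppose the laws $K_0(\cdot\mid u)$ are distinct and stochastically increasing in $u$. Consider the populations that satisfy Assumptions 1 and 2 and have $C\mid(U,A,Y)\sim K_A(\cdot\mid U)$. Then (4) holds in all of them if and only if*

$$
K_1\{(c,\infty)\mid u\}\le K_0\{(c,\infty)\mid u\}\quad\text{for all }c,u.
$$

### 5.3 Weights that cannot overcorrect

Assumption 3 is stronger than Assumption 4, so it may permit a larger correction. We determine exactly which weights it justifies.

Fix a law of $(A,C)$ with $e$ bounded away from zero and one. Call a bounded function $v$ of $C$ with $E_0v=1$ *safe* if $E_0(vY)\le\nu$ in every population that satisfies Assumptions 1–3 and has this law of $(A,C)$.

**Theorem 4.** *The weight $v$ is safe if and only if*

$$
E_0\{(v-k)_+\min(1,r/k)\}\le E_0(r-k)_+\quad\text{for every }k>0. \tag{5}
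$$

*The supremum $\nu^{\rm safe}$ of $E_0(vY)$ over safe weights satisfies $\nu^{\rm re}\le\nu^{\rm safe}\le\nu$. If $C$ has finitely many levels, it suffices to impose (5) at the values of $r$, so $\nu^{\rm safe}$ is the value of a linear program.*

Dropping the factor $\min(1,r/k)$ turns (5) into $v\preceq r$, and the best such weight gives the closed form $\nu^{\rm re}$. The factor can matter: Appendix C.3 gives an example with $\nu^{\rm safe}>\nu^{\rm re}$.

## 6 Extensions

### 6.1 General linear functionals

Now let the treatment be arbitrary, let $X$ be measured covariates, and put $W=(A,X)$ and $m(W,U)=E(Y\mid W,U)$. Assume $C\perp\!\!\!\perp(A,Y)\mid U,X$. Consider a continuous linear functional

$$
\theta=E[\ell\{W,m(\cdot,X,U)\}]=E\{\alpha(W,U)\,m(W,U)\}.
$$

Here $\ell(w,\cdot)$ acts linearly on functions of the treatment value, and $\alpha$ is the square-integrable Riesz representer.

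Put $m_C=E(Y\mid W,C)$ and $\alpha_C=E(\alpha\mid W,C)$. The function $\alpha_C$ is the representer obtained by treating $C$ as the confounder, so it is identified. This is the projection property of Chernozhukov et al. (2026, Lemma 1). It applies because $C\perp\!\!\!\perp A\mid U,X$, so adding $C$ to $(U,X)$ does not change $\alpha$. The adjusted and unadjusted estimands are $\theta^{\rm adj}=E(\alpha_Cm_C)$ and $\theta^{\rm unadj}=E\{E(\alpha\mid W)E(Y\mid W)\}$. Using quantiles conditional on $W$, define

$$
\theta^{\rm re}=E\int_0^1Q_{m_C\mid W}(t)\,Q_{\alpha_C\mid W}(1-t)\,dt.
$$

**Theorem 5.** *Suppose that $m(w,u)$ is non-decreasing and $\alpha(w,u)$ is non-increasing in $u$. Then*

$$
\theta\le\theta^{\rm re}\le\min(\theta^{\rm unadj},\theta^{\rm adj}).
$$

*If also $C$ is real and $f(c\mid u,x)$ has a monotone likelihood ratio in $(c,u)$ for each $x$, then $\theta^{\rm adj}=\theta^{\rm re}$, so ordinary adjustment attenuates.*

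The average treatment effect has $\alpha=A/\pi-(1-A)/(1-\pi)$, which is non-increasing in $u$ when $\pi$ is non-decreasing. For a continuous treatment, the average derivative has $\alpha=-\partial_a\log f(a\mid x,u)$. The effect of raising every dose by $\delta>0$ has $\alpha=f(a-\delta\mid x,u)/f(a\mid x,u)-1$. Both are non-increasing in $u$ when the treatment has positive likelihood ratio dependence on $U$ given $X$.

### 6.2 Several confounders

Return to a binary treatment. Let $U=(U_1,\dots,U_d)$, and let $C_j$ be a proxy for $U_j$, with density ratio $r_j$ between the arms. We rearrange one coordinate at a time. Start from $\nu_d(c)=E_0(Y\mid C=c)$ and set

$$
\nu_{j-1}(c_1,\dots,c_{j-1})=\big\langle\nu_j(c_1,\dots,c_{j-1},C_j),\,r_j\big\rangle_0,\qquad j=d,\dots,1.
$$

**Theorem 6.** *Let $Y$ be bounded, and let Assumptions 1–3 hold with monotonicity in each coordinate. Suppose the pairs $(U_j,C_j)$ are mutually independent within each arm. Then*

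$$
\max_{J\subseteq\{1,\dots,d\}}E_0\Big(Y\prod_{j\in J}r_j\Big)\le\nu_0\le\nu.
$$

The terms on the left are the ordinary adjustments for all subsets of the proxies, including the empty one. The confounders are independent within arms if, for instance, they are independent among controls and the log odds of treatment are additive.

### 6.3 A finite-sample confidence bound

Sorting estimated scores also sorts their estimation errors, so a naive plug-in version of (1) can overcorrect. The following bound is valid however poorly the scores are estimated. Ji et al. (2023) obtain a guarantee of this kind for other partially identified effects.

Let $0\le Y\le1$. Let $S$ and $T$ be any real functions of $C$, such as estimates of $M_0$ and $r$ from separate data. Take independent random samples of size at least $n$ from the two arms, with empirical laws $\hat P_a$. For $0<\delta<1$, put

$$
\Delta=\{2+\sqrt{\log(4/\delta)}\}/\sqrt{2n}.
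$$

Let $\hat L$ and $\hat R$ be the smallest nonnegative, non-decreasing, concave functions on $[0,1]$ such that, for every $s$,

$$
\begin{aligned}
\hat L\big[\min\{1,\hat P_0(S>s)+\Delta\}\big]&\ge\hat E_0\{Y1(S>s)\}-\Delta,\\
\hat R\big[\min\{1,\hat P_0(T>s)+\Delta\}\big]&\ge\hat P_1(T>s)-\Delta.
\end{aligned}
$$

Each is the upper hull of finitely many points. Set $\hat\nu=\int_0^1\hat L'(t)\hat R'(t)\,dt$.

**Theorem 7.** *Let the assumptions of Theorem 1 hold, and let $\Gamma=\operatorname{ess\,sup}r$. With probability at least $1-\delta$, both $\hat\nu\le\nu^{\rm re}\le\nu$ and*

$$
\nu^{\rm re}-\hat\nu\le8\Gamma\Delta+\Gamma E_0|S-M_0|+E_0|T-r|.
$$

Computing $\hat\nu$ does not require $\Gamma$.

## 7 A closer comparison to previous literature

### 7.1 Positive dependence and binary confounders

Under their dependence assumptions, Zhang and Lee (2024, Lemma 2) show that $e$, $M_0$ and $M_1$ are non-decreasing in $C$. Sorting then changes nothing, so Theorem 1 contains their attenuation theorem. If $U$ is binary and Assumptions 1–3 hold, all three scores are non-decreasing functions of $P(U=1\mid C)$. This recovers the result of Ogburn and VanderWeele (2012).

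The inequality $\tau\le\tau^{\rm adj}$ was already known for every nondifferential proxy (VanderWeele, 2008; Zhang and Lee, 2024, Lemma 4). One could therefore report the smaller of $\tau^{\rm adj}$ and $\tau^{\rm unadj}$. In Example 1 this removes none of the bias. By Theorem 1(ii), rearrangement removes some whenever the proxy predicts both treatment and outcome.

### 7.2 Tapered misclassification

Ogburn and VanderWeele (2013) consider misclassification probabilities that do not increase with distance from the correct level. The mechanism in Example 1 has this property, so tapering and Assumptions 1–3 do not by themselves guarantee that ordinary adjustment attenuates. Tapering does make $C$ stochastically increasing in $U$ (Zhang and Lee, 2024, Proposition 5). By Proposition 2, rearranged adjustment attenuates for every tapered mechanism, without prior knowledge of the direction of confounding.

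### 7.3 Linear models, sensitivity analysis and calibration

For linear regression, Bollinger and Minier (2015) show that including all proxies minimizes bias under their assumptions. Theorem 1(iii) is a nonparametric counterpart. Hu and Shum (2026) analyze a binary proxy whose error is correlated with treatment, again in a linear model. Chernozhukov et al. (2026) bound omitted variable bias from above using sensitivity parameters, whereas Theorem 5 bounds it from below using monotonicity. Finally, van der Laan et al. (2024) use isotonic calibration to stabilize weights when the confounders are observed. Theorem 3 shows that isotonic regression also guards against mismeasurement.

## 8 Discussion

When a single confounder acts monotonically, every nondifferential proxy that predicts both treatment and outcome can be used to reduce bias. The dependence conditions in earlier work describe cases where the fitted values are already in the right order.

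The method relies on all of the proxy's predictive strength being attributable to the confounder. If $C$ contains an instrument and an unrelated predictor of the outcome, Assumption 4 can fail and rearrangement can overcorrect.

Two problems remain open. First, we have not found the exact identified set under Assumption 3. Theorem 2 is sharp under the weaker Assumption 4, and Theorem 4 is optimal only among weights whose validity follows from the law of $(A,C)$. Second, Theorem 6 does not cover confounders that are dependent within arms.

## A Proofs of results from Section 3

### A.1 Proof of Proposition 1

Assumption 3 gives $e=E\{\pi(U)\mid C\}$ and $M_a=E_a\{m_a(U)\mid C\}$. Apply the conditional Jensen inequality. ∎

### A.2 Proof of Lemma 1

The convex function $(\epsilon-x)_++(x-1+\epsilon)_+$ has mean zero at $T'$, and hence at $T$. This gives the bounds on $T$. Since $E(A\mid T)=T$,

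$$
E_1\phi\{w_1(T)\}=E\Big\{\frac{T}{p_1}\,\phi\Big(\frac{p_1}{T}\Big)\Big\},
$$

and the same identity holds for $T'$. Taking $\phi(x)=x$ gives $E_1w_1(T)=1$. If $\phi$ is convex, then so is $x\mapsto x\phi(1/x)$ on $(0,\infty)$. The right side therefore does not decrease when $T$ is replaced by $T'$. For $a=0$, use $1-A$, $1-T$ and $1-T'$. ∎

## B Proofs of results from Section 4

### B.1 Proof of Lemma 2

Hoeffding's covariance identity (Lehmann, 1966, Lemma 2) gives

$$
\langle V,Z\rangle-E(VZ)=\iint\big[\min\{F_V(x),F_Z(y)\}-F_{V,Z}(x,y)\big]\,dx\,dy.
$$

The integrand is nonnegative and right-continuous. It vanishes identically exactly when the pair is comonotone. This proves part 1.

Let $\Lambda_V(t)=\int_t^1\{Q_V(s)-EV\}\,ds$. Write

$$
Q_Z(s)-Q_Z(1/2)=\int_{(0,1)}\{1(t<s)-1(t<1/2)\}\,dQ_Z(t).
$$

Multiplying by $Q_V(s)-EV$ and integrating over $s$ gives

$$
\langle V,Z\rangle=E(V)E(Z)+\int_{(0,1)}\Lambda_V(t)\,dQ_Z(t). \tag{6}
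$$

Fubini's theorem applies because the absolute double integral equals $\int_0^1|Q_V-EV|\,|Q_Z-Q_Z(1/2)|$, which is finite.

The function $\Lambda_V$ is concave and vanishes at $0$ and $1$. It is therefore positive on $(0,1)$ unless $V$ is constant. The measure $dQ_Z$ is nonzero unless $Z$ is constant. This proves part 2.

Finally,

$$
\int_t^1Q_V(s)\,ds=\min_k\{(1-t)k+E(V-k)_+\},
$$

with the minimum at $k=Q_V(t)$. So $V\preceq V'$ implies $\Lambda_V\le\Lambda_{V'}$. By (6) and symmetry, $\langle V,Z\rangle\le\langle V',Z\rangle\le\langle V',Z'\rangle$. ∎

### B.2 Proof of Theorem 2

On $(0,1)$, let $\pi=Q_e$, the quantile function of $e$ under $P$. It is non-decreasing, takes values in $[\epsilon,1-\epsilon]$, and integrates to $p_1$. Hence

$$
G_1(u)=\frac1{p_1}\int_0^u\pi(s)\,ds,\qquad G_0(u)=\frac1{p_0}\int_0^u\{1-\pi(s)\}\,ds
$$

are continuous, strictly increasing distribution functions on $[0,1]$.

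Let $\xi$ be uniform and independent of $(C,A,Y)$. Let $F_a$ be the distribution function of $M_a$ under $P_a$. In arm $a$, define the randomized rank

$$
\zeta_a=F_a(M_a-)+\xi\{F_a(M_a)-F_a(M_a-)\}.
$$

Under $P_a$ it is uniform, and $M_a=Q^a_{M_a}(\zeta_a)$. Set $U=G_A^{-1}(\zeta_A)$.

In arm $a$, $U$ has distribution function $G_a$. By Bayes' rule, $U$ is uniform under $P$ and $P(A=1\mid U)=\pi(U)$. Thus $\pi(U)$ has the law of $e$. Since $E(A\mid e)=e$ and $E\{A\mid\pi(U)\}=\pi(U)$, the two also have the same law under each $P_a$.

Within arm $a$, $U$ is a function of $(C,\xi)$, and

$$
E_a(Y\mid C,\xi)=M_a=Q^a_{M_a}\{G_a(U)\}.
$$

So $m_a=Q^a_{M_a}\circ G_a$ is non-decreasing, and $m_a(U)=M_a$ under $P_a$. Assumptions 2 and 4 follow.

Set $Y(A)=Y$. For a subject in arm $a$, draw $Y(1-a)$ from the $P_{1-a}$-law of $Y$ given $U$, using fresh randomness. Given $(U,A)$, the two potential outcomes are then independent, with laws that do not depend on $A$. So Assumption 1 holds. By Lemma 2(1) and the equalities in law,

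$$
\sigma_a\mu_a=\langle m_a(U),\sigma_aw_a\{\pi(U)\}\rangle_a=\langle M_a,\sigma_aw_a(e)\rangle_a=\sigma_a\mu_a^{\rm re}.\qquad∎
$$

### B.3 Calculations for Example 1

For $c=1,2,3$,

$$
\begin{aligned}
P(A=1,C=c)&=(0.0515,\ 0.363,\ 0.0655),\\
P(A=0,C=c)&=(0.0835,\ 0.367,\ 0.0695),\\
P(Y=1,A=a,C=c)&=(0.0025,\ 0.0025,\ 0.02)\quad\text{for }a=0,1.
\end{aligned}
$$

The unadjusted and adjusted risks follow directly. In increasing order of $e$, the levels are $1,3,2$. In increasing order of either $M_a$, they are $2,1,3$. Sorting therefore pairs the weights of levels 1 and 3 with $M_a(2)$, and

$$
\begin{aligned}
\mu_1^{\rm re}&=0.27M_1(2)+\{0.025-0.117M_1(2)\}/e(2)\approx0.05051,\\
\mu_0^{\rm re}&=0.27M_0(2)+\{0.025-0.153M_0(2)\}/\{1-e(2)\}\approx0.04949.
\end{aligned}
$$

## C Proofs of results from Section 5

### C.1 Proof of Proposition 2

By Assumption 3,

$$
d(c):=\operatorname{cov}\{A,1(C>c)\}=\operatorname{cov}\{\pi(U),P(C>c\mid U)\}.
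$$

This is nonnegative for all $c$ if $\pi$ is non-decreasing, and nonpositive for all $c$ if $\pi$ is non-increasing. Also $\operatorname{cov}(A,\arctan C)=\int d(c)(1+c^2)^{-1}\,dc$. A nonzero value therefore gives the direction of $\pi$. If the value is zero, right-continuity gives $d\equiv0$, so $e$ is constant.

The same argument under $P_a$, with $Y$ in place of $A$, either gives the direction of $m_a$ or shows that $M_a$ is constant. If $e$ or $M_a$ is constant, both versions of (1) equal $E_aY$. ∎

### C.2 Proof of Theorem 3

Let $\bar V$ be the projection of a square-integrable $V$ onto the cone of non-decreasing functions of $C$. For Lipschitz $\psi$ and small $|\eta|$, the variable $\bar V+\eta\psi(\bar V)$ is in the cone. Hence $E\{(V-\bar V)\psi(\bar V)\}=0$, and so

$$
E(V\mid\bar V)=\bar V. \tag{7}
$$

(i) Fix $k$ and let $D=\{\bar e>k\}$. This event says that $C$ lies in an upper interval. Assumption 5 extends to all such events by taking limits, so $E(A1_D)\le E\{\pi(U)1_D\}$. With (7), this gives

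$$
E(\bar e-k)_+=E\{(A-k)1_D\}\le E[\{\pi(U)-k\}1_D]\le E\{\pi(U)-k\}_+.
$$

The means agree, so $\bar e\preceq\pi(U)$. The same argument under $P_a$ gives $\bar M_a\preceq m_a(U)$.

Both $\bar M_a$ and $\sigma_aw_a(\bar e)$ are non-decreasing in $C$, so $\sigma_a\mu_a^{\rm iso}=\langle\bar M_a,\sigma_aw_a(\bar e)\rangle_a$. Lemma 3 now gives (4). If $e$ and $M_a$ are non-decreasing, they equal $\bar e$ and $\bar M_a$, which proves the remaining claims.

(ii) In these populations the second covariance in Assumption 5 is zero, and the first equals

$$
\pi(U)\{1-\pi(U)\}\big[K_1\{(c,\infty)\mid U\}-K_0\{(c,\infty)\mid U\}\big].
$$

Sufficiency therefore follows from (i).

For necessity, suppose the inequality fails at $(c,u)$. Let $U=u$ with probability $1-\eta$, and let $U$ take another value $u'$ with probability $\eta$. Take $\pi\equiv1/2$, so that $\mu_0^{\rm unadj}=\mu_0$. For small $\eta>0$ we have $\operatorname{cov}\{A,1(C>c)\}>0$. Hence $\bar e$ is not constant, since a constant projection would make $A$ nonpositively correlated with every member of the cone. By (7), $E_0w_0(\bar e)=P(\bar e<1)$.

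If $P(\bar e<1)<1$, take $Y(0)=Y(1)=1$. Then $\mu_0^{\rm iso}<1=\mu_0^{\rm unadj}$, contradicting (4).

Otherwise $w_0(\bar e)$ has mean one and is not constant under $P_0$. Take $Y(0)=Y(1)=U$. The condition on $K_0$ gives $\operatorname{cov}\{Y,1(C>c')\mid A=0\}>0$ for some $c'$, so $\bar M_0$ is not constant. It is bounded, by (7). Two nonconstant, non-decreasing functions of $C$ have positive covariance. Hence $\mu_0^{\rm iso}>\mu_0^{\rm unadj}=\mu_0$, again contradicting (4). ∎

### C.3 Proof of Theorem 4

*Sufficiency.* Let $\rho=p_0\pi(U)/[p_1\{1-\pi(U)\}]$. It is non-decreasing in $U$, bounded, and bounded away from zero. By Assumption 3, it is the density ratio of $(U,C)$ between the arms. Thus

$$
E_0(\rho\mid C)=r,\qquad \nu=E_0\{\rho\,m_0(U)\},\qquad E_0(vY)=E_0\{v\,m_0(U)\}.
$$

Let $D=\{m_0(U)>y\}$ have probability strictly between zero and one. By monotonicity, there is $k>0$ with $\rho\ge k$ on $D$ and $\rho\le k$ off $D$. Put $q=P_0(D\mid C)$. Then

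$$
r\ge E_0(\rho1_D\mid C)\ge\max\{kq,\ r-k(1-q)\}=kq+(r-k)_+.
$$

In particular, $q\le\min(1,r/k)$. By (5),

$$
E_0(v1_D)=kE_0q+E_0\{(v-k)q\}\le kE_0q+E_0(r-k)_+\le E_0(\rho1_D).
$$

Since $E_0v=E_0\rho=1$, integrating over $y$ gives $E_0\{v\,m_0(U)\}\le\nu$.

*Necessity.* Suppose (5) fails at $k$. For $0<\eta<1/2$, put

$$
q=\{\eta+(1-2\eta)1(v>k)\}\min(1,r/k).
$$

Among controls, draw $B$ given $C$ from the Bernoulli$(q)$ law, and set

$$
\rho=k+B\,\frac{(r-k)_+}{q}-(1-B)\,\frac{(k-r)_+}{1-q},\qquad U=\rho+B.
$$

Then $E_0(\rho\mid C)=r$. The variable $\rho$ is bounded because $q$ is bounded away from zero. It is also bounded away from zero: if $\rho<k$, then $\rho=(r-kq)/(1-q)\ge\eta r$. We have $U\le k$ when $B=0$ and $U\ge k+1$ when $B=1$. So both $B$ and $\rho$ are non-decreasing functions of $U$.

Give $(U,C)$ among the treated the density $\rho$ relative to its law among controls, and put $Y(0)=Y(1)=B$. The law of $(A,C)$ is the prescribed one, and $P(A=1\mid U,C)=p_1\rho/(p_0+p_1\rho)$. Hence Assumptions 1–3 hold. Since $\nu=E_0(\rho B)=kE_0q+E_0(r-k)_+$,

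$$
E_0(vY)-\nu=E_0\{(v-k)q\}-E_0(r-k)_+.
$$

As $\eta\to0$, this tends to the left side of (5) minus the right side, which is positive. So $v$ is not safe.

*Comparison with rearrangement.* Let $\zeta_0$ be the randomized rank from Appendix B.2, and put $v=E_0\{Q^0_r(\zeta_0)\mid C\}$. Jensen's inequality gives $v\preceq r$, so $v$ satisfies (5). Also $E_0(vY)=E_0\{Q^0_r(\zeta_0)M_0\}=\nu^{\rm re}$.

*Finitely many levels.* Between consecutive values of $r$, the left side of (5) is convex in $k$ and the right side is linear. At $k=\max r$, (5) forces $v\le\max r$, so it holds for larger $k$. At $k=\min r$, it forces $v\ge\min r$, so it holds for smaller $k$. Each of the finitely many remaining constraints is convex and piecewise linear in $v$. ∎

For an example of strict improvement, let $C$ have probabilities $(1/4,1/2,1/4)$ under $P_0$, and let $r=(1/2,1,3/2)$. The weight $v=(3/2,5/8,5/4)$ satisfies (5) with equality at the three values of $r$, so it is safe. If $M_0=(1,0,1)$, then $E_0(vY)=11/16$, whereas $\nu^{\rm re}=10/16$.

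## D Proofs of results from Section 6

### D.1 Proof of Theorem 5

Work conditionally on $W$. Both $m_C$ and $-\alpha_C$ are conditional expectations given $C$, of $m$ and $-\alpha$ respectively. So $m_C\preceq m$ and $-\alpha_C\preceq-\alpha$. The pair $(m,-\alpha)$ is comonotone. Lemma 2 gives

$$
\max\big\{-E(\alpha\mid W)E(Y\mid W),\ -E(\alpha_Cm_C\mid W)\big\}\le\langle m_C,-\alpha_C\rangle\le-E(\alpha m\mid W).
$$

The middle term has expectation $-\theta^{\rm re}$, which proves the first claim.

The law of $U$ given $W$ and $C=c$ is proportional to $f(c\mid u,X)\,P(du\mid W)$. Under a monotone likelihood ratio, it is stochastically monotone in $c$. Then $m_C$ and $-\alpha_C$ are comonotone given $W$, and Lemma 2(1) gives $\theta^{\rm re}=\theta^{\rm adj}$. ∎

### D.2 Proof of Theorem 6

Let $\rho$ be the density ratio from the sufficiency part of Appendix C.3, and put $\rho_j=E_0(\rho\mid U_j)$. This is the density ratio of $U_j$. By independence under $P_0$, it is non-decreasing in $U_j$, and $r_j=E_0(\rho_j\mid C_j)$. Define

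$$
m^{(j)}(u_{\le j})=E_1\{m_0(u_{\le j},U_{>j})\},\qquad H_j(c_{\le j})=E_0\{m^{(j)}(U_{\le j})\mid C_{\le j}=c_{\le j}\}.
$$

Then $H_d=\nu_d$ and $H_0=\nu$. We show by downward induction that $\nu_j\le H_j$ almost everywhere.

Fix $c_{<j}$, and let $\psi(u)=E_0\{m^{(j)}(U_{<j},u)\mid C_{<j}=c_{<j}\}$, which is non-decreasing. Independence under $P_0$ gives $H_j(c_{<j},C_j)=E_0\{\psi(U_j)\mid C_j\}$. Since $r_j\ge0$, the induction hypothesis and Lemma 2 give

$$
\nu_{j-1}(c_{<j})\le\big\langle E_0\{\psi(U_j)\mid C_j\},r_j\big\rangle_0\le\langle\psi(U_j),\rho_j\rangle_0=E_1\psi(U_j).
$$

By independence under $P_1$, the last expression is $H_{j-1}(c_{<j})$. Hence $\nu_0\le\nu$.

For the lower bound, Lemma 2 shows that $\nu_{j-1}$ is at least $E_0(\nu_jr_j\mid C_{<j})$ and at least $E_0(\nu_j\mid C_{<j})$. Use the first inequality for $j\in J$ and the second for $j\notin J$, and iterate. ∎

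### D.3 Proof of Theorem 7

*Concentration.* The construction uses four empirical functions of $s$. For an empirical distribution function from at least $n$ observations, the uniform error exceeds $x$ with probability at most $2\exp(-2nx^2)$ (Massart, 1990). Its mean is therefore at most $2/\sqrt{2n}$.

The same bound on the mean holds for $\hat E_0\{Y1(S>s)\}$. Indeed, $Y1(S>s)=\int_0^11(Y>y,S>s)\,dy$, and for each $y$ the integrand is a threshold indicator of the variable $\exp(S)1(Y>y)$.

Changing one observation changes each uniform error by at most the reciprocal of the sample size. So each exceeds its mean by $x$ with probability at most $\exp(-2nx^2)$ (McDiarmid, 1989). With probability at least $1-\delta$, all four errors are at most $\Delta$. We work on this event.

*Validity.* Put $L(t)=\int_{1-t}^1Q^0_{M_0}$ and $R(t)=\int_{1-t}^1Q^0_r$. These functions are concave and non-decreasing, vanish at zero, and have slopes at most $1$ and $\Gamma$ respectively. Moreover $\nu^{\rm re}=\int_0^1L'R'$.

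Every event $D$ determined by $C$ satisfies $E_0(Y1_D)\le L\{P_0(D)\}$ and $P_1(D)\le R\{P_0(D)\}$. So $L$ and $R$ meet the constraints defining $\hat L$ and $\hat R$. Hence $\hat L\le L$ and $\hat R\le R$. By concavity, $\hat L$ and $\hat R$ also have slopes at most $1$ and $\Gamma$.

For Lipschitz $F$ with $F(0)=0$, integration by parts gives

$$
\int_0^1F'R'=F(1)R'(1-)+\int_{(0,1)}F\,d(-R').
$$

The right side integrates $F$ against a positive measure of mass $R'(0+)$. The same holds with $\hat L$ in place of $R$. Since $L'R'-\hat L'\hat R'=(L-\hat L)'R'+(R-\hat R)'\hat L'$,

$$
0\le\nu^{\rm re}-\hat\nu\le\Gamma\|L-\hat L\|_\infty+\|R-\hat R\|_\infty. \tag{8}
$$

Together with (3), this proves the first claim.

*Accuracy.* For $\varphi=1(T>s)$, the constraint on $\hat R$ and its slope bound give

$$
\hat R(E_0\varphi)\ge E_0(r\varphi)-2(1+\Gamma)\Delta.
$$

By continuity and concavity, this extends to threshold rules that randomize at ties. Given $t$, let $\varphi$ and $\varphi^*$ be such rules for $T$ and $r$ respectively, each with mean $t$. We may assume $T$ is integrable. Then $E_0\{T(\varphi^*-\varphi)\}\le0$, so

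$$
R(t)-E_0(r\varphi)=E_0\{r(\varphi^*-\varphi)\}\le E_0\{(r-T)(\varphi^*-\varphi)\}\le E_0|T-r|.
$$

Thus $\|R-\hat R\|_\infty\le2(1+\Gamma)\Delta+E_0|T-r|$. The same argument gives $\|L-\hat L\|_\infty\le4\Delta+E_0|S-M_0|$. Substitute these bounds in (8) and use $\Gamma\ge1$. ∎
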